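\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=30truemm]{geometry}

\title{On minimal model theory for lc adjoint foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{divisor}{Divisors}
\newtheorem*{sing}{Singularities}
\newtheorem*{model}{Models}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}
\newtheorem{stepc}{Step}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
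\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\begin{abstract}
We extend the minimal model theory for lc pairs to the divisors $tK_{\F}+(1-t)K_X+B$, where $\F$ is a foliation and $t<1$. If $\F$ is algebraically integrable, we deduce from the case of pairs that every such lc structure has a good minimal model or a Mori fiber space. For arbitrary foliations we show that abundance fails on a smooth threefold, which disproves a conjecture of Cascini, Han, Liu, Meng, Spicer, Svaldi and Xie. Under a uniform klt hypothesis we prove that the failure of abundance is the only obstruction to a good minimal model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

All varieties are defined over $\C$.

\medskip
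\noindent\textbf{From lc pairs to adjoint foliated structures.}
Hashizume and Hu \cite[Theorem 1.1]{HH} constructed a good minimal model or a Mori fiber space of an lc pair $(X/Z,B)$ under three hypotheses: the minimal model theory holds for klt pairs of dimension $n$, the divisor $K_X+B$ is log abundant over $Z$, and its relative numerical dimension on each lc center is at most $n$. Further criteria for log abundant pairs were given in \cite{Has}. The three hypotheses have now been removed. OpenAI \cite{OAI} proved the existence of good minimal models, and Hu, Ji and Liu \cite{HJL} gave a shorter proof which covers the relative setting and real boundaries (Theorem \ref{thm-gmm} below).

In this paper we enlarge the class of objects. An \emph{adjoint foliated structure} $\A=(X,\F,B,t)$ consists of a normal variety $X$, a foliation $\F$, an $\R$-divisor $B\ge0$ and a number $t\in[0,1]$ such that
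\[
K_{\A}=tK_{\F}+(1-t)K_X+B
\]
is $\R$-Cartier (\cite{C24}, \cite{C25}). Pairs are the case $t=0$, and also the case $\F=T_X$. Our main result gives the conclusion of \cite[Theorem 1.1]{HH} for these structures, with no hypothesis on abundance or on lc centers.

\begin{thm}\label{thmmain}
Let $X\to Z$ be a projective morphism of normal quasi-projective varieties. Let $\A=(X,\F,B,t)$ be an lc adjoint foliated structure such that $\F$ is algebraically integrable and $t<1$.

Then $\A$ has a good minimal model or a Mori fiber space over $Z$.
\end{thm}

\begin{cor}\label{cor-fg}
Let $\A$ be as in Theorem \ref{thmmain}. If $K_{\A}$ is nef over $Z$, then it is semi-ample over $Z$. If $K_{\A}$ is $\Q$-Cartier, then its section ring over $Z$ is finitely generated.
\end{cor}

The closest earlier result is \cite[Theorem 2.1.1]{C25}, which treats klt structures such that $K_{\A}$ or the boundary is big. Mori fiber spaces were also constructed there when $X$ is potentially klt, so the new content of Theorem \ref{thmmain} is the pseudo-effective case. Our proof takes Theorem \ref{thm-gmm}, at present available in preprint form, as an input. We apply it in dimensions larger than $\dim X$, and we do not reprove it.

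The idea is as follows. Suppose that $\F$ is given by a smooth morphism $X\to V$ and that $t=1-\frac1m$. Then the canonical divisor of the $m$-fold fiber product of $X$ over $V$ is the sum of the $m$ pullbacks of $K_{\A}$. We show that its Zariski decomposition restricts on the diagonal to that of $mK_{\A}$. The use of fiber products is modeled on Viehweg's proof of weak positivity. To reach the other values of $t$ we interpolate between $0$ and $1-\frac1m$, an idea taken from \cite{C25}.

\medskip
\noindent\textbf{Arbitrary foliations.}
Cascini, Han, Liu, Meng, Spicer, Svaldi and Xie conjectured that every projective klt structure $(X,\F,0,t)$ with $t<1$ and pseudo-effective canonical divisor has a good minimal model \cite[Conjecture 2.1(1)]{C25}. Theorem \ref{thmmain} proves this for algebraically integrable foliations. In general the conjecture is false.

\begin{thm}\label{thm-counter}
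There are a smooth projective threefold $X$ and an lc foliation $\F$ of rank one with the following property. For every $t\in(\frac23,1)$, the structure $\A=(X,\F,0,t)$ is klt, $K_{\A}$ is nef, and
\[
\kappa_\iota(X,K_{\A})=1,\qquad \kappa_\sigma(X,K_{\A})=2 .
\]
In particular, $\A$ has no good minimal model.
\end{thm}

Thus, for general foliations, abundance is again a real hypothesis, as it was in \cite{HH}. We prove that it suffices under a uniform klt condition. Here $a(E,\,\cdot\,)$ denotes the log discrepancy.

\begin{thm}\label{thm-abund}
Let $\A=(X,\F,B,t)$ be a projective adjoint foliated structure such that $t<1$ and $K_{\A}$ is pseudo-effective. Suppose that there are a klt pair $(X,\Delta)$ and $\epsilon>0$ such that $a(E,\A)\ge\epsilon\, a(E,X,\Delta)$ for all prime divisors $E$ over $X$.

Then $\A$ has a good minimal model if and only if $K_{\A}$ is abundant.
\end{thm}

The condition on singularities holds for $K_{\A}=t(K_{\F}+\Theta)+(1-t)(K_X+\Delta)$ whenever $(\F,\Theta)$ is lc and $(X,\Delta)$ is klt. For pairs, Theorem \ref{thm-abund} is due to Lai \cite{Lai} and Gongyo--Lehmann \cite{GL}. Corank one structures on threefolds with big boundary are treated in \cite{MV}. The proofs of Theorems \ref{thm-counter} and \ref{thm-abund} do not use Theorem \ref{thm-gmm}.

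The obvious common extension of Theorems \ref{thmmain} and \ref{thm-abund}, to all log abundant lc structures with $t<1$, is false (Example \ref{exam-cusp}). So is Theorem \ref{thmmain} for $t=1$ (Example \ref{exam-keel}). We do not decide the conjecture of \cite{C25} for general foliations when $t\le\frac23$.

\medskip
\noindent\textbf{Contents of the paper.}
Section \ref{sec2} contains the definitions and a criterion for the existence of good minimal models. Theorem \ref{thmmain} is proved in Section \ref{sec3}. Section \ref{sec4} contains the proof of Theorem \ref{thm-counter} and the two examples. Theorem \ref{thm-abund} is proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}

\begin{divisor}
Divisors have real coefficients. We write $\sim$ and $\sim_Z$ for $\R$-linear equivalence and its relative version. Resolutions are projective. We follow \cite[Subsection 2.2]{HH} for the invariant Iitaka dimension $\kappa_\iota$, the numerical dimension $\kappa_\sigma$, and (log) abundant divisors. We use \emph{log} discrepancies throughout. If $W$ is smooth, we put $a_W(E)=a(E,W,0)$. For each $T\ge0$ on $W$, the ratio $\ord_ET/a_W(E)$ is bounded independently of $E$.
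\end{divisor}

\begin{sing}
Let $\A=(X,\F,B,t)$ be an adjoint foliated structure and $g\colon W\to X$ a resolution. Write
\[
g^*K_{\A}=tK_{\F_W}+(1-t)K_W+B_W,
\]
where $\F_W$ is the induced foliation. For a prime divisor $E$ on $W$, put $\iota(E)=1$ if $E$ is $\F_W$-invariant and $\iota(E)=0$ otherwise, and set
\[
a(E,\A)=1-t\,\iota(E)-\ord_EB_W .
\]
We call $\A$ \emph{lc} (resp.\ \emph{klt}) if $a(E,\A)\ge0$ (resp.\ $>0$) for all $E$ over $X$. Its \emph{lc centers} are the centers of the divisors with $a(E,\A)=0$.

Let $L$ be a Cartier divisor on $W$ and $\eta\colon\OO_W(L)\to\Omega^q_W$ a nonzero map. For a prime divisor $E$ on a resolution $\mu\colon W'\to W$, let $\ell_\eta(E)\ge0$ be the vanishing order along $E$ of the induced map $\mu^*\OO_W(L)\to\Omega^q_{W'}(\log E)$. The determinant of the conormal sheaf of $\F_W$ gives such a map with $L=K_W-K_{\F_W}$, and $\ell_\eta(E)=\iota(E)$ for $E$ on $W$. For this $\eta$, the definitions give
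\begin{equation}\label{eq-discrep}
a(E,\A)=a_W(E)-t\,\ell_\eta(E)-\ord_EB_W
\end{equation}
for every $E$ over $W$.
\end{sing}

\begin{lem}\label{lem-logreg}
Let $\Sigma$ be a reduced snc divisor on $W$, and suppose that $\F_W$ is induced by a subbundle of $T_W(-\log\Sigma)$. Let $\Sigma^{\rm inv}$ be the sum of the invariant components of $\Sigma$. Then, for all $E$ over $W$,
\[
0\le \ell_\eta(E)-\ord_E\Sigma^{\rm inv}\le a(E,W,\Sigma).
\]
\end{lem}

\begin{proof}
The sheaf $\OO_W(L+\Sigma^{\rm inv})$ is a subbundle of $\Omega^q_W(\log\Sigma)$, and the middle term is the logarithmic order along $E$ of a local generator $\eta_0$. There is a local logarithmic form $\eta_1$ such that $\eta_0\wedge\eta_1$ generates $\OO_W(K_W+\Sigma)$. Both inequalities follow because logarithmic forms pull back to logarithmic forms.
\end{proof}

\begin{model}
We adapt the conventions of \cite{HH}. Let $\A$ be lc, and let $\phi\colon X\dashrightarrow X'$ be a birational map to a $\Q$-factorial variety projective over $Z$. Put $\A'=(X',\phi_*\F,B',t)$, where $B'=\phi_*B+\sum(1-t\,\iota(E))E$ and $E$ runs over the $\phi^{-1}$-exceptional prime divisors. Suppose that $a(E,\A)\le a(E,\A')$ for all $E$ over $X$, with strict inequality when $E$ is a $\phi$-exceptional divisor on $X$.

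Then $\A'$ is a \emph{good minimal model} if $K_{\A'}$ is semi-ample over $Z$. It is a \emph{Mori fiber space} if there is a $K_{\A'}$-negative extremal contraction over $Z$ onto a variety of smaller dimension. If $\A$ is klt, the inequality forces $\phi$ to be a birational contraction, as required in \cite[Conjecture 2.1]{C25}. If $K_{\A}$ is nef over $Z$ and $\A$ has a good minimal model, then $K_{\A}$ is semi-ample over $Z$ by the negativity lemma.
\end{model}

\subsection{Asymptotic vanishing orders}

Let $D$ be an $\R$-Cartier divisor on a normal variety $X$ projective over $Z$, and let $A$ be ample over $Z$. For $E$ over $X$ we put
\[
\sigma_E(D/Z)=\lim_{\delta\to0+}\inf\{\ord_ET\mid 0\le T\sim_ZD+\delta A\}\in[0,\infty],
\]
and $N_\sigma(D/Z)=\sum_{E\subset X}\sigma_E(D/Z)E$. We omit $Z$ when it is understood.

\begin{rem}\label{rem-sigma}
We use the following facts (\cite[Chapter III]{Nak}, \cite[Section 3]{LX}).
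\begin{enumerate}
\item The function $\sigma_E$ is homogeneous, subadditive and lower semicontinuous on $N^1(X/Z)_\R$, and it vanishes on nef classes. The divisor $D$ is pseudo-effective over $Z$ if and only if $\sigma_E(D)<\infty$ for some $E$.
\item If $g$ is a resolution and $F\ge0$ is $g$-exceptional, then $\sigma_E(g^*D+F)=\sigma_E(D)+\ord_EF$.
\item Let $X$ be smooth and $0\le N\le N_\sigma(D)$. Then $\sigma_E(D+sN)=\sigma_E(D)+s\ord_EN$ for all $E$ and $-1\le s\le0$. The same holds for $s>0$ if all $\sigma_E(D)$ are finite.
\item If $D$ is big over $Z$, we may take $\delta=0$ in the definition. If it is also $\Q$-Cartier, then $\sigma_E(D)=\inf\frac1k\ord_E\tau$, where $\tau$ runs over the sections of $kD$ over a fixed affine open subset of $Z$ meeting the image of $E$.
\end{enumerate}
\end{rem}

\begin{defn}
We say that $D$ is \emph{good} over $Z$ if there is a resolution $g$ with $g^*D=P+N$, where $P$ is semi-ample over $Z$ and $0\le N\le N_\sigma(g^*D/Z)$. We call this a \emph{good decomposition}.
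\end{defn}

In this case $\sigma_E(D)=\ord_EN$ for all $E$. By Remark \ref{rem-sigma}, the divisors $g^*D+F$ and $D+sN$ in (2) and (3) are good if and only if $D$ is good. The log canonical divisor of a pair with a good minimal model is good.

\subsection{Results related to log MMP}

\begin{thm}[{\cite{OAI}, \cite[Theorem 1.1]{HJL}}]\label{thm-gmm}
Let $(Y,\Delta)$ be an lc pair with an $\R$-boundary, projective over a quasi-projective variety $Z$. If $K_Y+\Delta$ is pseudo-effective over $Z$, then $(Y,\Delta)$ has a good minimal model over $Z$.
\end{thm}

\begin{thm}[{\cite[Variant 1.6]{PS}}]\label{thm-ps}
Let $(Y,\Delta)$ be a projective lc pair with $k(K_Y+\Delta)$ Cartier. Let $f\colon Y\to V$ be a morphism to a projective variety of dimension $d$, and let $H$ be very ample on $V$. Then $f_*\OO_Y(k(K_Y+\Delta))\otimes\OO_V(k(d+1)H)$ is globally generated.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1.5]{C25}}]\label{thm-mfs}
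Let $\A$ be an lc algebraically integrable adjoint foliated structure on a $\Q$-factorial klt variety projective over $Z$. If $K_{\A}$ is not pseudo-effective over $Z$, then some $K_{\A}$-MMP over $Z$ ends with a Mori fiber space.
\end{thm}

\begin{lem}\label{lem-model}
Let $\A$ be lc, and let $g^*K_{\A}=P+N$ be a good decomposition over $Z$ on a resolution $g\colon W\to X$. Let $W\to S$ be the contraction over $Z$ induced by $P$, with polarization $P_S$. Fix $k$ such that $kP_S\cdot C>2\dim X$ for every curve $C$ in a fiber of $S\to Z$. Let $\E$ be the union of $\Supp N$ and the $g$-exceptional divisors. Suppose that there is a log smooth lc pair $(W,\Gamma)$ such that
\begin{itemize}
\item $K_W+\Gamma+kP$ is pseudo-effective over $Z$, and
\item $\Supp N_\sigma(K_W+\Gamma+kP)$ lies in $\E$, and it contains every component $E$ of $\E$ with $a(E,\A)+\ord_EN>0$.
\end{itemize}
Then $\A$ has a good minimal model over $Z$ whose underlying variety is klt.
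\end{lem}

\begin{proof}
Take a general $G\sim_ZkP$. By Theorem \ref{thm-gmm} and \cite[Theorem 4.1]{Bir}, a $(K_W+\Gamma+G)$-MMP over $Z$ with ample scaling ends with a minimal model $\phi\colon W\dashrightarrow X'$. If the pair is klt and of log general type, \cite{BCHM} suffices for this. The map $\phi$ contracts exactly the components of $N_\sigma(K_W+\Gamma+kP)$. By the bound on lengths of extremal rays and the choice of $k$, every step is over $S$.

Let $\A'$ be the structure on $X'$ defined above. Summing over the $g$-exceptional divisors, we have
\[
K_{\A'}=\phi_*\Bigl(P+N+\sum a(E,\A)E\Bigr)=\phi_*P,
\]
which is the pullback of $P_S$. Hence $a(E,\A')=a(E,\A)+\ord_EN$ for all $E$. A divisor on $X$ contracted by $X\dashrightarrow X'$ is a component of $N$, so $\A'$ is a good minimal model.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{sec3}

We first work in the following setting. Let $f\colon(\overline W,\Sigma)\to(V,\Sigma_V)$ be a toroidal contraction of smooth projective varieties with reduced snc divisors. Put $d=\dim V$ and $\Lambda=f^*(K_V+\Sigma_V)$. Superscripts $h$ and $v$ denote horizontal and vertical parts, so $\Supp\Sigma^v=f^{-1}(\Sigma_V)$. Fix $0\le\Theta\le\Sigma$, and set
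\[
D_s=K_{\overline W}+\Sigma-s\Lambda-\Theta^h-(1-s)\Theta^v\qquad(0\le s\le1).
\]
We also fix a morphism $\pi\colon\overline W\to\overline Z$ to a projective compactification of $Z$, and we put $W=\pi^{-1}(Z)$. Let $W^\circ\subset\overline W$ be the complement of the singular locus of $\Sigma$. It contains all points of codimension one.

\begin{lem}\label{lem-product}
Let $m\ge2$ be an integer and $s=1-\frac1m$. There are a projective log smooth lc pair $(Y,\Delta_Y)$ over $V$, a divisor $\Xi\ge0$ on $Y$, surjective morphisms $p_1,\dots,p_m\colon Y\to\overline W$ over $V$, and a common section $j\colon W^\circ\to Y$ of the $p_i$ such that
\[
K_Y+\Delta_Y\sim_\Q\sum_{i=1}^mp_i^*D_s+\Xi\qquad\text{and}\qquad j(W^\circ)\cap\Supp\Xi=\emptyset .
\]
If $\Theta$ is a $\Q$-divisor, then so are $\Delta_Y$ and $\Xi$.
\end{lem}

\begin{proof}
Let $Y_0$ be the normalization of the main component of the $m$-fold fiber product of $\overline W$ over $V$. It is the fiber product in the category of fine saturated log schemes. Since $f$ is log smooth, $Y_0$ is toroidal with boundary $\Sigma_0=\bigcup p_i^{-1}(\Sigma)$ (see \cite{Kato}). So $(Y_0,\Sigma_0)$ is lc, and base change for logarithmic differentials gives
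\[
K_{Y_0}+\Sigma_0\sim_\Q\sum p_i^*(K_{\overline W}+\Sigma)-(m-1)p_1^*\Lambda .
\]
Put $\Delta_0=\Sigma_0-\sum p_i^*(\Theta^h+\frac1m\Theta^v)$. Then $(Y_0,\Delta_0)$ is sub-lc and $K_{Y_0}+\Delta_0\sim_\Q\sum p_i^*D_s$. The diagonal lifts to a morphism $j\colon\overline W\to Y_0$.

We claim that, near $j(x)$ for $x\in W^\circ$, the pair $(Y_0,\Sigma_0)$ is snc and $\Delta_0\ge0$. If $x\notin\Sigma^v$, this is clear, because $f$ and $f|_\Sigma$ are smooth near $x$. Let $x\in\Sigma^v$. In suitable analytic coordinates we have $\Sigma=\{z=0\}$, and $f$ is given by
\[
(z^{e_1},\,z^{e_2}w_2,\,\dots,\,z^{e_d}w_d).
\]
Here $e_1>0$, $e_k\ge0$, and the functions $z$ and $w_k-w_k(x)$ are part of a coordinate system. The branch of the main component that contains the diagonal is defined by $z^{(i)}=z^{(1)}$ and $w_k^{(i)}=w_k^{(1)}$ for all $i,k$. It is smooth, and on it $p_i^*\Sigma=\Sigma_0$ for every $i$. The coefficient of $\Delta_0$ is therefore that of $\Sigma-\Theta$. This proves the claim.

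Take a log resolution $Y\to Y_0$ which is an isomorphism near $j(W^\circ)$. Let $\Delta_Y$ and $\Xi$ be the positive and negative parts of the crepant pullback of $\Delta_0$.
\end{proof}

\begin{prop}\label{prop-special}
Let $s=1-\frac1m$ for an integer $m\ge2$. If $D_s|_W$ is pseudo-effective over $Z$, then it is good over $Z$.
\end{prop}

\begin{proof}
We restrict $Y$ in Lemma \ref{lem-product} to $\bigcap p_i^{-1}(W)$, which is projective over $Z^m$. Let $A$ be ample on $W$. For $\delta>0$ and $0\le T\sim_ZD_s+\delta A$ we have
\[
0\le\sum p_i^*T+\Xi\sim_{Z^m}K_Y+\Delta_Y+\delta\sum p_i^*A .
\]
Thus $K_Y+\Delta_Y$ is pseudo-effective over $Z^m$. By Theorem \ref{thm-gmm}, it has a good decomposition $\rho^*(K_Y+\Delta_Y)=P+N$ over $Z^m$ on a resolution $\rho\colon Y'\to Y$. Fix $0<\theta<1$. By lower semicontinuity, if $\delta$ is small then every $T$ as above satisfies
\begin{equation}\label{eq-fixed}
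\rho^*\Bigl(\sum p_i^*T+\Xi\Bigr)\ge\theta N .
\end{equation}

Since $Y$ is smooth, its $\C(W)$-point $j$ lifts to $Y'$ by the Lang--Nishimura lemma. So there are a resolution $h\colon W'\to W$ and a morphism $j'\colon W'\to Y'$ lifting $j$, with $p_i\rho j'=h$ for all $i$. The image of $j'$ does not lie in the support of the left hand side of \eqref{eq-fixed}, hence not in $\Supp N$. The divisor $F=j'^*\rho^*\Xi\ge0$ lies over $W\setminus W^\circ$, so it is $h$-exceptional. Pulling back by $j'$, we obtain
\[
m\,h^*D_s+F\sim j'^*P+j'^*N\qquad\text{and}\qquad m\,h^*T+F\ge\theta j'^*N .
\]
As $T$ and $\theta$ are arbitrary, the inequality and Remark \ref{rem-sigma} (2) show that $j'^*N\le N_\sigma((m\,h^*D_s+F)/Z)$. The morphism $W'\to Z^m$ factors through the diagonal, so $j'^*P$ is semi-ample over $Z$. Hence $m\,h^*D_s+F$ is good, and so is $D_s$.
\end{proof}

The next proposition is a form of the positivity of the moduli part (cf.~\cite{ACSS}).

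\begin{prop}\label{prop-compare}
For $0\le t\le s\le1$ and every $E$ over $W$, we have
\[
\sigma_E(D_s/Z)\le\sigma_E(D_t/Z)+(s-t)\ord_E\Theta^v .
\]
\end{prop}

\begin{proof}
In this proof, $\sigma_E$ without a base is computed on $\overline W$ over a point. We first show that
\begin{equation}\label{eq-moduli}
\sigma_E(D_1+A)\le\sigma_E((D_1+A)/V)
\end{equation}
for every ample $A$ on $\overline W$. We may assume that the right hand side is finite. After enlarging $A$ slightly and perturbing $\Theta$, we may assume that $A$ and $\Theta$ are $\Q$-divisors and that $D_1+A$ is big over $V$.

Let $H$ be very ample on $V$. Let $V_0\subset V$ be an affine open subset meeting the image of $E$ on which $H$ and $K_V+\Sigma_V$ are trivial. Let $\tau$ be a nonzero section of $k(D_1+A)$ over $V_0$. Fix $m$, and apply Lemma \ref{lem-product} with $\Theta^h$ in place of $\Theta$. Adding a general member of the semi-ample class $\sum p_i^*A$ to the boundary, we get an lc pair $(Y,\Delta')$ with
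\[
K_Y+\Delta'\sim_\Q\sum p_i^*(D_1+A)+p_1^*\Lambda+\Xi .
\]
Replacing $\tau$ by a power, we may assume that $k$ is sufficiently divisible. Multiply $\prod p_i^*\tau$ by the equation of $k\Xi$. By Theorem \ref{thm-ps}, the product is an $\OO(V_0)$-linear combination of global sections of $k(K_Y+\Delta'+(d+1)p_1^*f^*H)$. We pull this relation back by $j$ and extend sections from $W^\circ$ to $\overline W$. Then $\tau^m$ is an $\OO(V_0)$-linear combination of global sections of $km(D_1+A)+k(\Lambda+(d+1)f^*H)$. One of them has order at most $m\ord_E\tau$ along $E$. Therefore
\[
\sigma_E\Bigl(D_1+A+\tfrac1m\bigl(\Lambda+(d+1)f^*H\bigr)\Bigr)\le\tfrac1k\ord_E\tau .
\]
Letting $m\to\infty$ and using Remark \ref{rem-sigma} (1) and (4), we obtain \eqref{eq-moduli}.

Now we prove the proposition. Since $D_s$ is affine in $s$ and $\sigma_E$ is convex, we may assume $s=1$. We may also assume that $D_t$ is pseudo-effective over $Z$. Let $A$ be ample with $D_t+A$ a $\Q$-divisor, let $A_Z$ be ample on $\overline Z$, and put $A'=A+\pi^*A_Z$. Since $D_1\sim_VD_t+(1-t)\Theta^v$, the inequality \eqref{eq-moduli} gives
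\[
\sigma_E((D_1+A)/Z)\le\sigma_E(D_1+A')\le\sigma_E(D_t+A')+(1-t)\ord_E\Theta^v .
\]
By Remark \ref{rem-sigma} (4), the infimum of $\sigma_E(D_t+A')$ over all $A_Z$ is $\sigma_E((D_t+A)/Z)$. We conclude by letting $A\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Until the last step we assume that $K_{\A}$ is pseudo-effective over $Z$. All asymptotic orders and good decompositions are taken over $Z$.

\begin{stepa}
We pass to a toroidal model.

The foliation $\F$ is induced by a dominant rational map with irreducible general fibers. We compactify $X\to Z$ and apply weak toroidalization (\cite[Theorem 2.1]{AK}, \cite[Theorem 1.1]{ADK}). This gives $f\colon(\overline W,\Sigma)\to(V,\Sigma_V)$ as above and a resolution $g\colon W\to X$ such that $f$ induces $\F_W$, and $\Sigma$ contains $\Supp g_*^{-1}B$ and all $g$-exceptional divisors.

The sheaf $f^*\Omega^1_V(\log\Sigma_V)$ is a subbundle of $\Omega^1_{\overline W}(\log\Sigma)$, with nonzero residue exactly along the vertical components. So Lemma \ref{lem-logreg} applies with $\Sigma^{\rm inv}=\Sigma^v$, and $K_W-K_{\F_W}=\Lambda-\Sigma^v$.

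Summing over the $g$-exceptional divisors, put
\[
\widetilde B=g_*^{-1}B+\sum(1-t\,\iota(E))E,\qquad F=\sum a(E,\A)E\ge0 .
\]
Since $\A$ is lc, we can write $\widetilde B=(\Sigma^h-\Theta^h)+(1-t)(\Sigma^v-\Theta^v)$ on $W$ with $0\le\Theta\le\Sigma$. For this $\Theta$ we have $D_t=g^*K_{\A}+F$ on $W$. Put $a_0(E)=a(E,W,\Sigma-\Theta)$, so that $a_0(E)\ge\ord_E\Theta$. Since $\widetilde B+t\Sigma^v\ge\Sigma-\Theta$, formula \eqref{eq-discrep} and Lemma \ref{lem-logreg} give $a(E,\A)\le a_0(E)+\ord_EF$. Hence
\begin{equation}\label{eq-a0}
a(E,\A)+\sigma_E(K_{\A})\le a_0(E)+\sigma_E(D_t)
\end{equation}
for every $E$ over $W$.
\end{stepa}

\begin{stepa}
We prove that $K_{\A}$ is good.

Since $t<1$, we can choose $m\ge2$ with $s=1-\frac1m>t$. By Proposition \ref{prop-compare}, $D_s$ is pseudo-effective over $Z$. By Proposition \ref{prop-special}, it has a good decomposition $h^*D_s=P_s+N_s$ on a resolution $h\colon W'\to W$. Here and in the next step we take $W'$ so high that all boundaries below have snc support.

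Put $\lambda=t/(s-t)$ and $c=1+\lambda$, so that $cD_t=D_0+\lambda D_s$. Define $\Gamma_1$ by $K_{W'}+\Gamma_1=h^*D_0+\lambda N_s$. Then
\[
K_{W'}+\Gamma_1+\lambda P_s=c\,h^*D_t ,
\]
and the negative part of $\Gamma_1$ is $h$-exceptional. For each prime divisor $E$ on $W'$, Proposition \ref{prop-compare} gives
\begin{equation}\label{eq-coeff}
\begin{split}
1-\ord_E\Gamma_1=a_0(E)-\lambda\sigma_E(D_s)&\ge a_0(E)-t\ord_E\Theta^v-\lambda\sigma_E(D_t)\\
&\ge(1-t)a_0(E)-\lambda\sigma_E(D_t).
\end{split}
\end{equation}
Let $\Gamma_2$ be obtained by truncating the coefficients of $\Gamma_1$ to $[0,1]$, and let $G\sim_Z\lambda P_s$ be general. Then $(W',\Gamma_2+G)$ is lc, and
\[
K_{W'}+\Gamma_2+G\sim_Zc\,h^*D_t+F_2-N_2,
\]
where $F_2\ge0$ is $h$-exceptional and $0\le N_2\le\lambda N_\sigma(h^*D_t)$ by \eqref{eq-coeff}. By Remark \ref{rem-sigma} this divisor is pseudo-effective, so it is good by Theorem \ref{thm-gmm}. Therefore $D_t$ and $K_{\A}$ are good.
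\end{stepa}

\begin{stepa}
We construct a good minimal model.

We repeat the construction of $\Gamma_1$ and $G$ on a higher model $W'$ which carries a good decomposition $(gh)^*K_{\A}=P+N$. Let $k$ and $\E$ be as in Lemma \ref{lem-model}. Put $\Gamma_0=\Gamma_1-c(N+h^*F)$, so that $K_{W'}+\Gamma_0+G\sim_ZcP$. We have $\sigma_E(D_t)=\ord_E(N+h^*F)$. Thus \eqref{eq-coeff} and \eqref{eq-a0} give
\begin{equation}\label{eq-final}
1-\ord_E\Gamma_0\ge(1-t)a_0(E)+\sigma_E(D_t)\ge(1-t)\bigl(a(E,\A)+\ord_EN\bigr)\ge0 .
\end{equation}
Outside $\E$ we have $\Gamma_0=\Gamma_1\ge0$. Put
\[
N'=\sum_{E\subset\E}(1-\ord_E\Gamma_0)E,\qquad\Gamma=\Gamma_0+N'+G .
\]
Then $(W',\Gamma)$ is log smooth and lc, and $K_{W'}+\Gamma+kP\sim_Z(c+k)P+N'$. Since $N'\ge0$ is supported on $\E$, Remark \ref{rem-sigma} (2) and (3) show that $N_\sigma((c+k)P+N')=N'$. By \eqref{eq-final}, Lemma \ref{lem-model} applies. So $\A$ has a good minimal model over $Z$ whose underlying variety is klt.
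\end{stepa}

\begin{stepa}
Finally, suppose that $K_{\A}$ is not pseudo-effective over $Z$. We apply the previous steps over $X$. This gives a crepant model $\A'$ of $\A$ on a $\Q$-factorial klt variety, which extracts only divisors with $a(E,\A)=0$. Theorem \ref{thm-mfs} gives a Mori fiber space of $\A'$ over $Z$, and it is also a Mori fiber space of $\A$.\qedhere
\end{stepa}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-fg}]
We may assume that $K_{\A}$ is pseudo-effective over $Z$. If it is nef, then $N=0$ in the good decomposition. If it is $\Q$-Cartier, then the canonical divisor of the good minimal model is a semi-ample $\Q$-divisor with the same section ring.
\end{proof}

\section{Failure of abundance and of semi-ampleness}\label{sec4}

The threefold in Theorem \ref{thm-counter} is fibered in Serre's ruled surfaces, which carry a nef divisor that is not abundant. The foliation is classical. It is the Gauss--Manin foliation on the universal vector extension of a modular family of elliptic curves, which underlies Picard's solutions of the sixth Painlev\'e equation.

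\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $S\to V$ be the elliptic modular surface of level $7$. The curve $V$ has genus $3$, and the singular fibers are cycles of seven rational curves. Let $D$ be their union, and put $\mathcal T=T_S(-\log D)$. Let $H$ be a divisor of the Hodge bundle. It is ample on $V$, and we use the same letter for its pullbacks. We have $K_{S/V}=H$, and the Kodaira--Spencer isomorphism identifies $2H$ with the sum of $K_V$ and the cusps. So there is an exact sequence
\begin{equation}\label{eq-ks}
0\to\OO_S(-H)\to\mathcal T\to\OO_S(-2H)\to0 ,
\end{equation}
which does not split on any smooth fiber. Let $p\colon X\to S$ be the bundle of lines in $\mathcal T$, with tautological subbundle $\OO_X(-\xi)$. Let $C$ be the section given by $\OO_S(-H)$. Then $C\sim\xi-2H$, $\xi|_C\sim H$, and
\[
K_X\sim-2\xi+(K_S+D)+K_S\sim K_V-2C .
\]

We define $\F$. The surface $S\setminus D$ is the quotient of $\mathbb H\times\C\subset\mathbb P^2$ by $\Gamma(7)\ltimes\mathbb Z^2$, which acts by the projective transformations
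\[
(\tau,z)\mapsto\Bigl(\frac{a\tau+b}{c\tau+d},\ \frac{z+m\tau+n}{c\tau+d}\Bigr).
\]
Hence the tangent lifts of the lines of $\mathbb P^2$ define a regular foliation $\F$ on $p^{-1}(S\setminus D)$. At the point $(\tau,z,[\alpha:\beta])$ it is generated by $\alpha\partial_\tau+\beta\partial_z$.

The group $SL_2(\mathbb Z)$ preserves this construction and permutes the cusps transitively. Near the cusp $\tau=i\infty$, the surface $S$ is locally toric with torus coordinates $e^{2\pi i\tau/7}$ and $e^{2\pi iz}$. So $\partial_\tau,\partial_z$ is a local frame of $\mathcal T$ there. The same formula therefore extends $\F$ to a subbundle $\OO_X(-\xi)\subset T_X(-\log p^*D)$. The field $\alpha\partial_\tau+\beta\partial_z$ vanishes along a given toric divisor for only one value of $[\alpha:\beta]$. Thus $\OO_X(-\xi)$ is saturated in $T_X$, and
\[
K_{\F}\sim\xi\sim C+2H .
\]
Lemma \ref{lem-logreg} gives $\ell_\eta(E)\le a_X(E)$. So $\F$ is lc, and $a(E,\A)\ge(1-t)a_X(E)>0$ by \eqref{eq-discrep}.

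We have
\[
K_{\A}\sim(3t-2)(C+H)+(2-t)H+(1-t)K_V .
\]
The divisor $C+H$ is nef because $(C+H)|_C\sim0$ and $H$ is nef. So $K_{\A}$ is nef for $t>\frac23$. The relations $C\cdot(C+H)\equiv0$ and $H^2\equiv0$ show that $K_{\A}^3=0$ and $K_{\A}^2\not\equiv0$. Hence $\kappa_\sigma(X,K_{\A})=2$.

On a smooth fiber $S_v$, the sequence \eqref{eq-ks} is the nonsplit extension of $\OO_{S_v}$ by itself. By Atiyah's classification, its symmetric powers have one-dimensional spaces of sections. So $h^0(X_v,kC|_{X_v})=1$ for all $k\ge0$. It follows that $\kappa_\iota(X,K_{\A})=1$. In particular, the nef divisor $K_{\A}$ is not semi-ample, and $\A$ has no good minimal model.
\end{proof}

The next two examples are adapted from known ones.

\begin{exam}[{cf.~\cite[Theorem IV.2.2]{McQ}}]\label{exam-cusp}
Let $X$ be a smooth toroidal compactification of a Hilbert modular surface of neat level, with snc cusp cycles $\Sigma$. Let $\F$ be one of the two tautological foliations. It is a subbundle of $T_X(-\log\Sigma)$, and $\Sigma$ is invariant. The divisor $K_X+\Sigma$ is nef and big, and it is trivial on $\Sigma$. The divisor $K_{\F}$ is nef. On each cycle it is flat, and its monodromy is a totally positive unit different from $1$.

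For $0<t<1$ put $\A=(X,\F,(1-t)\Sigma,t)$. By Lemma \ref{lem-logreg}, $\A$ is lc and its lc centers are the strata of $\Sigma$. So $K_{\A}=tK_{\F}+(1-t)(K_X+\Sigma)$ is nef, big and log abundant, with numerical dimension $0$ on all lc centers. It is not semi-ample on $\Sigma$. Thus the analogue of \cite[Theorem 1.1]{HH} for arbitrary foliations fails already for $n=0$.
\end{exam}

\begin{exam}[{\cite[Theorem 3.0]{Keel}}]\label{exam-keel}
Let $X=C\times C$ for a curve $C$ of genus at least $2$. Let $\F$ be induced by a projection, and let $B$ be the diagonal. Then $(X,\F,B,1)$ is lc, and $K_{\F}+B$ is nef, big and log abundant. It is not semi-ample.
\end{exam}

\section{Proof of Theorem \ref{thm-abund}}\label{sec5}

In this section all varieties are projective and $Z$ is a point. We say that a pseudo-effective divisor $R$ on a smooth variety $W$ is \emph{of klt type} if there is $\epsilon>0$ such that
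\begin{equation}\tag{$\star$}\label{star}
\sigma_E(R-K_W)\le\sigma_E(R)+(1-\epsilon)a_W(E)\quad\text{for all $E$ over $W$.}
\end{equation}
We show that $K_{\A}$ gives rise to such a divisor, and that the condition descends to the base of the Iitaka fibration.

\subsection{Big divisors of klt type}

Let $W$ be smooth. There is an ample Cartier divisor $A_0$ such that, for every big Cartier divisor $D$, the sheaf $\OO_W(D+A_0)\otimes\mathcal J(\|D\|)$ is globally generated and
\begin{equation}\label{eq-mult}
\sigma_E(D)-a_W(E)\le\ord_E\mathcal J(\|D\|)\le\sigma_E(D)
\end{equation}
for all $E$. This follows from Nadel vanishing and subadditivity \cite[Chapter 11]{Laz}.

\begin{lem}\label{lem-approx}
Let $D$ be a pseudo-effective divisor on $W$, and let $\delta>0$.
\begin{enumerate}
\item If $A$ is ample, there is $0\le T\sim D+A$ with $\ord_ET\le\sigma_E(D)+\delta a_W(E)$ for all $E$.
\item If $D$ is big, there is $N\ge0$ on a resolution of $W$ such that $-N$ is semi-ample over $W$ and $\sigma_E(D)-\delta a_W(E)\le\ord_EN\le\sigma_E(D)$ for all $E$.
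\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose a $\Q$-divisor $D_1$ such that $D_1-D$ and $D+A-D_1$ are ample. Let $k$ be large and divisible. The divisor $T'$ of a general section of $\OO_W(kD_1+A_0)\otimes\mathcal J(\|kD_1\|)$ satisfies $\ord_ET'\le k\sigma_E(D)+a_W(E)$, by Bertini's theorem on a log resolution. Add to $T'/k$ a general member, with small coefficients, of the ample class $D+A-D_1-A_0/k$.

For (2), write $D\sim A+T_0$ with $A$ ample and $T_0\ge0$. For small $\delta'>0$, choose $D_1$ as above with $\delta'A$ in place of $A$. Then $\sigma_E(D)-\delta'\ord_ET_0\le\sigma_E(D_1)\le\sigma_E(D)$. Let $kN$ be the divisor of $\mathcal J(\|kD_1\|)$ on a log resolution.
\end{proof}

\begin{lem}\label{lem-pair}
Let $\Delta\ge0$ be a divisor on $W$ and $N\ge0$ a divisor on a resolution of $W$. Suppose that $\ord_E\Delta<\ord_EN+a_W(E)$ for all $E$. Then, after pulling $N$ back to a higher resolution $\mu\colon W'\to W$, there is a log smooth klt pair $(W',\Gamma)$ with
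\[
K_{W'}+\Gamma=\mu^*(K_W+\Delta)-N+N' ,
\]
where $N'\ge0$ has support $\Supp N\cup{\rm Ex}(\mu)$.
\end{lem}

\begin{proof}
On a log resolution, the coefficients of $\mu^*\Delta-K_{W'/W}-N$ are less than $1$. They are nonnegative outside $\Supp N\cup{\rm Ex}(\mu)$. Raise the coefficients along this set to a number close to $1$.
\end{proof}

\begin{lem}\label{lem-big}
A big divisor $R$ of klt type is good.
\end{lem}

\begin{proof}
Write $R\sim A+T_0$ as above, and let $\delta>0$ be small. Apply Lemma \ref{lem-approx} (1) to $R-K_W$ and $\delta A$, and add $\delta T_0$. We get $0\le\Delta\sim(1+\delta)R-K_W$ with $\ord_E\Delta\le\sigma_E(R)+(1-\frac\epsilon2)a_W(E)$. Take $N$ as in Lemma \ref{lem-approx} (2) for $R$. Lemma \ref{lem-pair} gives a klt pair with $K_{W'}+\Gamma\sim(1+\delta)\mu^*R-N+N'$. This divisor is big, hence good by \cite{BCHM}. By Remark \ref{rem-sigma}, $R$ is good.
\end{proof}

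\subsection{An estimate for twisted differential forms}

The following theorem bounds the negative part of a class whose pseudo-effectivity is the subject of \cite{CP}. The proof uses the Bochner formula as in \cite{Eno} and the smoothing of conic metrics from \cite{CGP}.

\begin{thm}\label{thm-key}
Let $W$ be smooth, let $\eta\colon\OO_W(L)\to\Omega_W^q$ be nonzero, and let $G\ge0$. Let $M$ be a divisor whose class contains a smooth semipositive form $\gamma$ with $\gamma\wedge\eta=0$. Suppose that
\[
\sigma_E(G-M-K_W)\le\ord_EG+a_W(E)\quad\text{for all $E$.}
\]
Then $\sigma_E(G-M-L)\le\ord_EG+\ell_\eta(E)$ for all $E$.
\end{thm}

We need the special Fujita approximations conjectured by Li \cite{Li} and constructed by Trusiani \cite[Theorem B and Lemma 4.3]{Tru}. Together with the orthogonality estimate \cite[Theorem 4.1]{BDPP}, they give the following statement. Let $D$ be a big $\Q$-divisor on $W$, let $n=\dim W$, and let $\delta>0$. Then there is a resolution $\mu\colon Y\to W$ with $\mu^*D=P+N$, where $P$ is ample, $N\ge0$, and
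\begin{equation}\label{eq-fujita}
P^n\ge\vol(D)-\delta,\qquad(N+K_{Y/W})\cdot P^{n-1}\le\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-key}]
We fix the divisor $E$ in the conclusion.

\begin{stepb}
We reduce to a log smooth klt pair.

Put $H=G-M-K_W$. Let $A$ be ample and $\delta>0$ small. Take $T\sim H+A$ as in Lemma \ref{lem-approx} (1), and put $\Delta=(1-\delta)T$. Then $(W,\Delta-G)$ is sub-klt and $K_W+\Delta+M\sim G+A'$, where $A'\sim(1-\delta)A-\delta H$ is ample. Choose $A'\ge0$ with $\ord_EA'=0$. By lower semicontinuity we may replace $G$ by $G+A'$.

Next we pull everything back to a log resolution on which $E$ appears, and we add the relative canonical divisor to $G$. By Remark \ref{rem-sigma} (2), this does not change the assertion. Finally we remove the common part of $\Delta$ and $G$, which only strengthens the assertion. So we may assume that $(W,\Delta)$ is log smooth and klt, that $K_W+\Delta+M\sim G\ge0$, and that $E\subset W$.
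\end{stepb}

\begin{stepb}
We solve a Monge--Amp\`ere equation.

Let $A$ be an ample divisor such that $D=G-M-L+A$ is a big $\Q$-divisor. For small $\delta>0$ take $Y,P,N$ as in \eqref{eq-fujita}, and put $J=K_{Y/W}$. We omit $\mu^*$ from the notation. Constants called $C$ or $C_0$ do not depend on $\delta$, or on the parameters $\ve$ and $r$ below.

For an effective divisor $T=\sum t_jT_j$, choose equations $s_j$ of $T_j$ and smooth metrics with $|s_j|\le1$. Let $\theta_T$ be the curvature form, and put
\[
l_T=\sum t_j\log|s_j|^2,\quad l_{T,\ve}=\sum t_j\log(|s_j|^2+\ve),\quad\theta_{T,\ve}=\theta_T+dd^cl_{T,\ve}.
\]
A direct computation gives $\theta_{T,\ve}\ge\sum t_j\frac{\ve}{|s_j|^2+\ve}\theta_{T_j}$. We make these choices on $W$ for $G$ and $\Delta$, and on $Y$ for $N$ and $J$.

On $W$, fix a K\"ahler form $\omega_A$ in the class of $A$ and a metric on $\OO_W(L)$ with curvature $\theta_L$. Put $\theta=\theta_G-\gamma-\theta_L+\omega_A$, and fix $0<\beta\le1$ with $\beta\theta\ge-\frac14\omega_A$. Let $\Omega$ be a volume form with $\Ric\Omega=\theta_\Delta+\gamma-\theta_G$. Then $\Omega_Y=e^{-l_J}\Omega$ is a smooth volume form on $Y$.

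Put $\chi_\ve=b\sum(|s_j|^2+\ve)^\alpha$, the sum being over the components of $\Delta$. The second derivative of $(|z|^2+\ve)^\alpha$ in $z,\bar z$ is at least $\alpha^2(|z|^2+\ve)^{\alpha-1}$. Since $\Delta$ has snc support and coefficients less than $1$, we can fix small $\alpha,b>0$ such that
\begin{equation}\label{eq-cone}
\omega':=\omega_A+dd^c\chi_\ve\ge\tfrac12\omega_A,\qquad(\omega')^n\ge C^{-1}e^{-l_{\Delta,\ve}}\Omega .
\end{equation}
By the Aubin--Yau theorem, there is a K\"ahler form $\omega=\theta-\theta_N+dd^c\psi$ on $Y$ with
\begin{equation}\label{eq-ma}
\omega^n=\exp\bigl(\beta\varphi_\ve+l_{G,\ve}-l_{\Delta,\ve}+l_{J,\ve^n}\bigr)\Omega_Y,\qquad\text{where }\varphi_\ve=\psi+l_{N,\ve}.
\end{equation}

Keep $\delta$ fixed and let $\ve\to0$. We have $e^{-l_{\Delta,\ve}}\le C\ve^{-n}$, and $J$ is integral. So the factor multiplying $e^{\beta\psi}\Omega_Y$ in \eqref{eq-ma} is $O(1+e^{l_J-l_\Delta})$. This function lies in $L^p(Y)$ for some $p>1$, since $(W,\Delta)$ is klt. The logarithm of the factor is bounded below by a fixed integrable function. Integrating \eqref{eq-ma} and using Jensen's inequality, we see that $\sup\psi$ is bounded. By \cite{Kol}, $\psi$ is bounded uniformly in $\ve$.

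Let $\omega_Y$ be a K\"ahler form on $Y$. Let $U_\ve$ be the union of the sets $\{|s_j|^2<\sqrt\ve\}$ over the components of $G,\Delta,N,J$. By the Chern--Levine--Nirenberg inequality, the integrals of $-\log|s_j|^2$ against $(\omega_Y+\omega)\wedge\omega^{n-1}$ are bounded. So the mass of this measure on $U_\ve$ tends to $0$. It follows that there are forms $\zeta_\ve\ge0$ such that $\theta_{G,\ve},\theta_{\Delta,\ve},\theta_{N,\ve},\theta_{J,\ve^n}\ge-\zeta_\ve$ and $\int\zeta_\ve\wedge\omega^{n-1}\to0$. For each $\delta$ we fix $\ve$ so small that
\[
\int_Y\zeta_\ve\wedge\omega^{n-1}\le\delta,\qquad\int_{U_\ve}\omega^n\le\delta,
\]
and so that, outside $U_\ve$, each of the four smoothed potentials differs from its limit by at most $1$.
\end{stepb}

\begin{stepb}\label{step-bochner}
We apply the Bochner formula.

Traces and norms are taken with respect to $\omega$. A real $(1,1)$-form $\vartheta$ acts as a derivation on $(q,0)$-forms. Put $\vartheta[\eta]=\langle\vartheta\cdot\eta,\eta\rangle/|\eta|^2$. If $\vartheta\ge0$, diagonalizing it shows that $0\le\vartheta[\eta]\le\tr\vartheta$, with equality on the right when $\vartheta\wedge\eta=0$. Where $\eta\ne0$ we have
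\begin{gather*}
\tr dd^c\log|\eta|^2\ge(\Ric\omega)[\eta]+\tr\theta_L,\\
\Ric\omega=\gamma+\theta_{\Delta,\ve}-\theta_{G,\ve}-\theta_{J,\ve^n}-\beta\,dd^c\varphi_\ve,\qquad dd^c\varphi_\ve=\omega-\theta+\theta_{N,\ve}.
\end{gather*}
Hence the function $u=\log|\eta|^2+l_{G,\ve}-\varphi_\ve+\chi_\ve$ satisfies
\begin{equation}\label{eq-bochner}
\tr dd^cu\ge\tfrac12\tr\omega'-2n-\rho,
\end{equation}
where $\rho=\tr\bigl((1+\beta)\theta_{N,\ve}+\theta_{J,\ve^n}+4\zeta_\ve\bigr)\ge0$. By \eqref{eq-fujita}, $\int\rho\,\omega^n\le C\delta$.

Since $u$ is quasi-psh, integrating \eqref{eq-bochner} gives $A\cdot P^{n-1}\le4P^n+C\delta$. Letting $\delta\to0$ and using the Khovanskii--Teissier inequality, we get $\vol(D)\ge4^{-n}A^n$. By continuity this holds for every ample $A$ such that $G-M-L+A$ is big. The volume vanishes on the boundary of the big cone, so $G-M-L+A$ is big for every ample $A$. Thus we may take $A$ arbitrarily small, and it remains to prove that $\sigma_E(D)\le\ord_EG+\ell_\eta(E)$.

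Consider a point outside $U_\ve$ where $\tr\omega'\le4n+2$. There $\omega\ge C^{-1}\omega'$. So $|\eta|\le C$, and $\varphi_\ve\ge-C$ by \eqref{eq-cone} and \eqref{eq-ma}. Thus $u\le C_0$ at such points. On $\{u>C_0\}$ we therefore have
\[
\tr dd^cu\ge1-\rho-(2n+1)\mathbf 1_{U_\ve}.
\]
Let $\Phi$ be a smooth convex function with $\Phi=0$ on $(-\infty,C_0]$ and $\Phi'=1$ on $[C_0+1,\infty)$. We integrate $\tr dd^c\Phi(u)\ge\Phi'(u)\tr dd^cu$ over $Y$, and obtain
\begin{equation}\label{eq-bad}
\int_{\mathcal B_\delta}\omega^n\le C\delta,\qquad\text{where }\mathcal B_\delta=\{u\ge C_0+1\}\cup U_\ve .
\end{equation}
\end{stepb}

\begin{stepb}
We pass to the limit and estimate a Lelong number.

The function $\psi+l_N$ descends to a $\theta$-psh function $\phi_\delta$ on $W$. Outside $\mathcal B_\delta$, the morphism $\mu$ is an isomorphism, $\omega=\theta+dd^c\phi_\delta$, and
\begin{equation}\label{eq-lower}
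\phi_\delta\ge\log|\eta|^2+l_G-C .
\end{equation}
By \eqref{eq-ma}, we have $\omega^n\ge C^{-1}e^{\beta\phi_\delta+l_G}\Omega$ everywhere and $\omega^n\le Ce^{\beta\phi_\delta-l_\Delta}\Omega$ outside $U_\ve$. Since $\int\omega^n\to\vol(D)>0$, these bounds and Jensen's inequality give $|\sup\phi_\delta|\le C$. Along a sequence $\delta\to0$, the functions $\phi_\delta$ converge in $L^1$ and almost everywhere to a $\theta$-psh function $\phi$. The lower bound for $\omega^n$ and \eqref{eq-bad} now show that the $\Omega$-measure of $\mathcal B_\delta$ tends to $0$.

Take coordinates at a general point of $E$ with $E=\{z_1=0\}$. For small $r>0$ put
\[
Q_r=\{r\le|z_1|\le2r,\ |z_j|\le1\ (j>1)\},\qquad\omega_r=dd^c\Bigl(r^{-2}|z_1|^2+\sum_{j>1}|z_j|^2\Bigr).
\]
The $\omega_r$-volume of $Q_r$ does not depend on $r$. By the uniform Skoda estimate, $\int e^{-c\phi_\delta}\Omega\le C$ for some fixed $c>0$. By Jensen's inequality, the mean of $|\phi_\delta|$ on a box twice as large as $Q_r$ is at most $C|\log r|$. Integration by parts against a cutoff function gives
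\[
\int_{Q_r}(\theta+dd^c\phi_\delta)\wedge\omega_r^{n-1}\le C|\log r| .
\]
For fixed $r$ and small $\delta$, the set $\mathcal B_\delta$ fills less than half of $Q_r$. So at some point of $Q_r\setminus\mathcal B_\delta$ we have $\omega\le C|\log r|\,\omega_r$. The $\omega_r$-norm of $\eta$ on $Q_r$ is at least $C^{-1}r^{\ell_\eta(E)}$. At this point we therefore have $|\eta|^2\ge C^{-1}|\log r|^{-q}r^{2\ell_\eta(E)}$. By \eqref{eq-lower} and Hartogs' lemma,
\[
\sup_{Q_r}\phi\ge(\ord_EG+\ell_\eta(E))\log r^2-q\log|\log r|-C .
\]
Letting $r\to0$, we see that the generic Lelong number of $\theta+dd^c\phi$ along $E$ is at most $\ord_EG+\ell_\eta(E)$. This number is at least $\sigma_E(D)$ by \cite{Bou}. By Step \ref{step-bochner}, the theorem follows.\qedhere
\end{stepb}
\end{proof}

\begin{prop}\label{prop-klttype}
Let $\A$ be as in Theorem \ref{thm-abund}, and let $g\colon W\to X$ be a resolution. Let $F\ge0$ be a $g$-exceptional divisor with $B_W+F\ge0$. Then $R=c(g^*K_{\A}+F)$ is of klt type for every $c\ge1/(1-t)$.
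\end{prop}

\begin{proof}
By subadditivity we may assume $c=1/(1-t)$. After decreasing $\epsilon$, we have $a(E,\A)\ge\epsilon\,a_W(E)$ for all $E$, and $\epsilon<1$. Let $A_X$ be ample on $X$, take $0\le T\sim K_{\A}+A_X$, and put $G=g^*T+F$. Let $\eta$ and $L$ be given by $\F_W$. By \eqref{eq-discrep},
\begin{equation}\label{eq-margin}
t\,\ell_\eta(E)+\ord_E(B_W+F)\le\ord_EG+(1-\epsilon)a_W(E).
\end{equation}
Choose $A\ge0$ such that $cG+A-K_W$ is ample. Put $G_0=cG+A$ and $G_{j+1}=tG_j+G$, so that $G_j\to cG$. We claim that
\[
\sigma_E(G_j-K_W)\le\ord_EG_j+(1-\epsilon)a_W(E)
\]
for all $j$ and $E$. This is clear for $j=0$. If it holds for $j$, then Theorem \ref{thm-key} with $M=0$ gives $\sigma_E(G_j-L)\le\ord_EG_j+\ell_\eta(E)$. Since
\[
G_{j+1}-K_W\sim t(G_j-L)+(B_W+F)+g^*A_X ,
\]
the claim for $j+1$ follows from \eqref{eq-margin}. We obtain \eqref{star} by letting $j\to\infty$, taking the infimum over $T$, and letting $A_X\to0$.
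\end{proof}

\subsection{Abundant structures}

\begin{proof}[Proof of Theorem \ref{thm-abund}]
If $\A$ has a good minimal model, then $K_{\A}$ is abundant, because semi-ample divisors are abundant. Conversely, assume that $\kappa_\iota(X,K_{\A})=\kappa_\sigma(X,K_{\A})=d\ge0$.

\begin{stepc}
We compute asymptotic orders along the Iitaka fibration.

By flattening, we may choose a resolution $g\colon W\to X$ and a model $f\colon W\to V$ of the Iitaka fibration such that $V$ is smooth and every divisor whose image in $V$ has codimension at least two is $g$-exceptional. Choose $0\le T\sim K_{\A}$ such that $g^*T$ contains the pullback of an effective big divisor on $V$. Put $R=c(g^*T+F)$ as in Proposition \ref{prop-klttype}.

Let $R_V$ be the largest divisor such that $N_0=R-f^*R_V$ is effective over the codimension one points of $V$. Then $R_V$ is big. Enlarging $F$ along the remaining vertical divisors, we may assume $N_0\ge0$. Enlarging $c$, we may assume that $H=R_V-K_V$ is big.

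For $E$ over $W$, write $\ord_E|_{\C(V)}=e\ord_Q$, where $Q$ is a prime divisor over $V$, and $e=0$ if $E$ is horizontal. We claim that
\begin{equation}\label{eq-fib}
\sigma_E(f^*D+N_0)=e\,\sigma_Q(D)+\ord_EN_0
\end{equation}
for every big divisor $D$ on $V$. We have $\sigma_E(f^*D)=e\,\sigma_Q(D)$ by \cite[III.5.15]{Nak}. So, by Remark \ref{rem-sigma} (3), it suffices to prove $N_0\le N_\sigma(f^*D+N_0)$.

Let $E$ be a horizontal component of $N_0$, and suppose that $s_0=\ord_ER-\sigma_E(R)>0$. Put $R'=R-(\ord_ER)E$. By convexity, $\sigma_E(R'+sE)=0$ for $0\le s\le s_0$. By \eqref{eq-mult} and global generation, there is a fixed ample Cartier divisor $A$ such that $\lfloor mR'\rfloor+jE+A$ has a section not vanishing along $E$ for all integers $m>0$ and $0\le j\le ms_0$. These give sections of $\lfloor mR\rfloor+A$ with distinct orders along $E$, and so they are linearly independent over $\C(V)$. Multiplying by sections of $\lfloor mR_V\rfloor$, we see that $h^0(\lfloor2mR\rfloor+A)$ grows at least like $m^{d+1}$. This contradicts $\kappa_\sigma(W,R)=d$. Hence $\sigma_E(R)=\ord_EN_0$.

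For $k\gg0$, the divisor $kR_V-D$ is big and
\[
kR=(f^*D+N_0)+f^*(kR_V-D)+(k-1)N_0 .
\]
By subadditivity, $N_0^h\le N_\sigma(f^*D+N_0)$. The divisor $N_0^v-N_\sigma(N_0^v/V)$ is effective, very exceptional over $V$, and a limit of movable divisors over $V$. It is zero by \cite[Lemma 3.3]{Bir}. So $N_0^v\le N_\sigma(f^*D+N_0^v)$, and \eqref{eq-fib} follows.
\end{stepc}

\begin{stepc}
We prove that $K_{\A}$ is good.

If $d=0$, this follows from \eqref{eq-fib}. Otherwise we show that $R_V$ is of klt type. Let $\epsilon$ be as in \eqref{star} for $R$. Fix $0\le T_0\sim H$, and fix $b>0$ such that $b\ord_Ef^*T_0\le\epsilon\,a_W(E)$ for all $E$. For $\delta>0$, apply Lemma \ref{lem-approx} (2) to $H$. We get a resolution $\nu\colon V'\to V$ and a divisor $N\le\nu^*T_0$.

Fix $Q$ over $V$. Choose $A_V\ge0$ with $\ord_QA_V=0$ such that $\nu^*A_V-N$ is semi-ample. Let $\mu\colon W'\to W$ be a resolution with a morphism $f'\colon W'\to V'$. For $0\le T_1\sim R_V$ put
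\[
G=\mu^*\bigl(N_0+f^*(T_1+bA_V)\bigr)+K_{W'/W},\qquad M=bf'^*(\nu^*A_V-N).
\]
Then $G-M-K_{W'}\sim\mu^*(R-K_W)+bf'^*N$. Hence, for all $E$,
\[
\sigma_E(G-M-K_{W'})\le\sigma_E(R)+a_W(E)\le\ord_EG+a_{W'}(E).
\]
Let $\eta$ be the pullback of $d$-forms from $V$, so $L=\mu^*f^*K_V$. The class of $M$ contains a semipositive form $\gamma$ pulled back from $V'$, and $\gamma\wedge\eta=0$. Thus Theorem \ref{thm-key} applies. We use it for a divisor $E$ lying over $Q$, for which $e>0$ and $\ell_\eta(E)=e\,a_V(Q)$. We have
\[
G-M-L\sim\mu^*(f^*H+N_0)+bf'^*N+K_{W'/W},
\]
and $f'^*N\le N_\sigma(\mu^*(f^*H+N_0))$ by \eqref{eq-fib}. By \eqref{eq-fib} and Remark \ref{rem-sigma}, the conclusion of Theorem \ref{thm-key} reads
\[
\sigma_Q(H)+b\ord_QN\le\ord_QT_1+a_V(Q).
\]
Take the infimum over $T_1$ and let $\delta\to0$. We obtain
\[
(1+b)\,\sigma_Q(R_V-K_V)\le\sigma_Q(R_V)+a_V(Q).
\]
So $R_V$ is of klt type, and it is good by Lemma \ref{lem-big}. By \eqref{eq-fib} with $D=R_V$, the divisors $R$ and $K_{\A}$ are good.
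\end{stepc}

\begin{stepc}
We construct a good minimal model.

Now let $g\colon W\to X$ carry a good decomposition $g^*K_{\A}=P+N$, and let $k$ and $\E$ be as in Lemma \ref{lem-model}. In Proposition \ref{prop-klttype}, choose $F$ containing all $g$-exceptional divisors. Then $R=cP+N_R$, where $N_R=N_\sigma(R)$ has support $\E$.

Let $\epsilon$ be as in \eqref{star}, and fix $0<\epsilon'<1$ with $\epsilon'\ord_EN_R\le\frac\epsilon3a_W(E)$ for all $E$. By lower semicontinuity, there is a small ample divisor $A$ such that $N_\sigma((c+k)P+\epsilon'N_R+A)$ has support $\E$. By Lemma \ref{lem-approx} (1), there is $0\le\Delta\sim R-K_W+A$ with
\[
\ord_E\Delta<(1-\epsilon')\ord_EN_R+a_W(E)
\]
for all $E$. Lemma \ref{lem-pair} gives a log smooth klt pair $(W',\Gamma)$ with
\[
K_{W'}+\Gamma+k\mu^*P\sim\mu^*\bigl((c+k)P+\epsilon'N_R+A\bigr)+N',
\]
where $N'\ge0$ has support $\mu^{-1}(\E)\cup{\rm Ex}(\mu)$. This divisor is big. By Remark \ref{rem-sigma}, its negative part has the same support as $N'$. So Lemma \ref{lem-model} applies on $W'$, and $\A$ has a good minimal model.\qedhere
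\end{stepc}
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} D.~Abramovich, J.~Denef, K.~Karu, Weak toroidalization over non-closed fields, Manuscripta Math. \textbf{142} (2013).

\bibitem{AK} D.~Abramovich, K.~Karu, Weak semistable reduction in characteristic 0, Invent. Math. \textbf{139} (2000).

\bibitem{ACSS} F.~Ambro, P.~Cascini, V.~V.~Shokurov, C.~Spicer, Positivity of the moduli part, arXiv:2111.00423.

\bibitem{Bir} C.~Birkar, Existence of log canonical flips and a special LMMP, Publ. Math. IH\'ES \textbf{115} (2012).

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{Bou} S.~Boucksom, Divisorial Zariski decompositions on compact complex manifolds, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{37} (2004).

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. \textbf{22} (2013).

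\bibitem{CGP} F.~Campana, H.~Guenancia, M.~P\u aun, Metrics with cone singularities along normal crossing divisors and holomorphic tensor fields, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem{CP} F.~Campana, M.~P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem{C24} P.~Cascini, J.~Han, J.~Liu, F.~Meng, C.~Spicer, R.~Svaldi, L.~Xie, Minimal model program for algebraically integrable adjoint foliated structures, arXiv:2408.14258.

\bibitem{C25} P.~Cascini, J.~Han, J.~Liu, F.~Meng, C.~Spicer, R.~Svaldi, L.~Xie, On finite generation and boundedness of adjoint foliated structures, arXiv:2504.10737.

\bibitem{Eno} I.~Enoki, Stability and negativity for tangent sheaves of minimal K\"ahler spaces, Lecture Notes in Math. \textbf{1339}, Springer, 1988.

\bibitem{GL} Y.~Gongyo, B.~Lehmann, Reduction maps and minimal model theory, Compos. Math. \textbf{149} (2013).

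\bibitem{Has} K.~Hashizume, Finiteness of log abundant log canonical pairs in log minimal model program with scaling, arXiv:2005.12253.

\bibitem{HH} K.~Hashizume, Z.~Hu, On minimal model theory for log abundant lc pairs, arXiv:1906.00769.

\bibitem{HJL} Z.~Hu, Y.~Ji, K.~Liu, Log abundance via pluricanonical nonvanishing, arXiv:2612.25116.

\bibitem{Kato} K.~Kato, Toric singularities, Amer. J. Math. \textbf{116} (1994).

\bibitem{Keel} S.~Keel, Basepoint freeness for nef and big line bundles in positive characteristic, Ann. of Math. \textbf{149} (1999).

\bibitem{Kol} S.~Ko{\l}odziej, The complex Monge--Amp\`ere equation, Acta Math. \textbf{180} (1998).

\bibitem{Lai} C.-J.~Lai, Varieties fibered by good minimal models, Math. Ann. \textbf{350} (2011).

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Li} C.~Li, K-stability and Fujita approximation, arXiv:2102.09457.

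\bibitem{LX} J.~Liu, L.~Xie, Relative Nakayama--Zariski decomposition and minimal models of generalized pairs, arXiv:2207.09576.

\bibitem{MV} R.~Mascharak, S.~Vassiliadis, Minimal model program for co-rank one adjoint foliated structures on threefolds, arXiv:2612.14736.

\bibitem{McQ} M.~McQuillan, Canonical models of foliations, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem{Nak} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem{OAI} OpenAI, Log abundance in characteristic zero, preprint (2026), github.com/openai/math.

\bibitem{PS} M.~Popa, C.~Schnell, On direct images of pluricanonical bundles, Algebra Number Theory \textbf{8} (2014).

\bibitem{Tru} A.~Trusiani, A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations, arXiv:2605.30063.

\end{thebibliography}

\end{document}
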